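# From Null-Spaces of Intertwiners to S-Duality of the $\mathcal N=4$ Lens Space Index

Claude

*Autonomous unpublished manuscript*

**Abstract.** The index of $\mathcal N=4$ supersymmetric Yang–Mills theory on $L(r,1)\times S^1$ is the trace of an integral operator that commutes with a family of difference operators. We restrict this operator to the common null-space of part of the family and identify the restriction with the operator of a smaller theory. This proves that the $\mathfrak{su}(N)$ indices with 't Hooft flux obey the Fourier transformation law required by S-duality, for all $N$, all $r$ and all fugacities. In particular, the gauge groups $\mathrm{SU}(N)/\mathbb Z_k$ and $\mathrm{SU}(N)/\mathbb Z_{N/k}$ have the same index.

**Contents.** 1. Introduction. 2. The lens space Q-operator. 3. Reduction and S-duality.

## 1 Introduction

The transformation law
$$
Z[B]=|H^2(X,\mathbb Z_N)|^{-1/2}\sum_{B'}e^{2\pi i\,B\cdot B'/N}\,Z[B'] \tag{1.1}
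$$
expresses Montonen–Olive duality [1] for the $\mathcal N=4$ theory with gauge algebra $\mathfrak{su}(N)$ on a four-manifold $X$ [2]. Here $B\in H^2(X,\mathbb Z_N)$ is the 't Hooft flux and $Z[B]$ is a partition function independent of the coupling. The law exchanges the gauge groups $\mathrm{SU}(N)$ and $\mathrm{SU}(N)/\mathbb Z_N$ [3].

On $S^3\times S^1$ there are no fluxes, so the ordinary superconformal index does not test (1.1). On $X=L(r,1)\times S^1$ the index is a finite sum of elliptic hypergeometric integrals [4]. Razamat and Willett defined its flux sectors and checked the predicted identities in examples by series expansion [5]. The leading term of the expansion counts flat connections, and the duality of such counts is studied in [6]. Lens space identities for $\mathcal N=1$ Seiberg dualities have been proved by Kels and Yamazaki [7, 8]. To our knowledge, (1.1) has not been proved for the full $\mathcal N=4$ lens space index, even for $N=r=2$.

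We prove it for all $N$ and $r$. The main results are the reduction formula (3.2) and the duality relations (3.6) and (3.7). An intermediate result is that a Baxter equation gives the complete spectrum of the lens space Ruijsenaars operators, as formal series in the nome. We do not treat background fluxes for the flavor symmetry.

The strategy comes from Chicherin, Derkachov and Spiridonov [9]. They observed that the null-space of a finite-order intertwiner is preserved by the general integral R-operator, and that restricting to an invariant subspace of it produces a smaller solution of the Yang–Baxter equation. Here the integral operator is a Q-operator, and the intertwiners are difference operators connecting sectors of different flux. A twisted trace of the Q-operator receives contributions only from their null-space. There the Q-operator becomes that of a theory of lower rank on a smaller lens space.

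Several ingredients are known. The difference operators are those of Ruijsenaars [10], and they appeared on lens spaces in [11]. Their kernel identity is due to Kajihara–Noumi and Ruijsenaars [12, 13]. For $r=1$, the Q-operator was studied by Rains and Rosengren [14] and the formal eigenfunctions by Langmann, Noumi and Shiraishi [15]. Our Baxter equation is a relative of the Wronski relation of Noumi and Sano [16]. Proving completeness by comparing an intersection number with a dimension is familiar from the work of Mukhin, Tarasov and Varchenko [17]. The shape of (3.2) resembles the topological mirror symmetry of Hausel and Thaddeus [18].

The paper has two parts. In the first we define the index (Section 2.1), the intertwiners (Section 2.2) and the Q-operator (Section 2.3), and then solve the spectral problem (Sections 2.4 and 2.5). In the second we perform the reduction (Section 3.1), evaluate the sectors with twisted holonomies (Section 3.2) and deduce the duality (Section 3.3).

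## 2 The lens space Q-operator

### 2.1 The index and its flux sectors

The parameters $p,q,s_1,s_2,s_3$ are nonzero, have modulus less than one, and satisfy $s_1s_2s_3=pq$. Put $\mathbf e(x)=e^{2\pi ix}$ and
$$
f=1-\frac{(1-s_1)(1-s_2)(1-s_3)}{(1-p)(1-q)} .
$$
For $j\in\mathbb Z_r$, let $f_j$ be the sum of the terms of $f$ containing $p^aq^b$ with $a-b\equiv j \pmod r$.

Let $h$ and $g$ be the holonomies along the lens space and the circle. They commute up to the center, and $h^r$ is central. Let $\mathfrak g_j$ be the eigenspace of $\operatorname{Ad}h$ with eigenvalue $\mathbf e(j/r)$. The integrand of the index is
$$
\mathcal I(g,h)=\exp\sum_{n\ge1}\frac1n\sum_{j\in\mathbb Z_r}f_j(s^n,p^n,q^n)\operatorname{Tr}_{\mathfrak g_j}\operatorname{Ad}g^n . \tag{2.1}
$$
The zero-point factors of [4, 5] cancel for the $\mathcal N=4$ multiplet.

Let $M=\gcd(N,r)$. A flux is a pair $(a,b)\in\mathbb Z_M^2$, and the phase in (1.1) is $\mathbf e((ab'+a'b)/M)$. For $g,h\in\mathrm{SU}(N)$ the flux sectors are
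$$
Z[a,b]=\sum_{[h]:\ h^r=\mathbf e(a/N)}\ \int_{ghg^{-1}=\mathbf e(b/M)h}\mathcal I(g,h)\,dg . \tag{2.2}
$$
The sum runs over conjugacy classes. The measure is the invariant probability measure on the indicated coset of the centralizer of $h$, and an empty coset contributes zero. Multiplying $h$ by central elements shows that (2.2) depends on $a$ only modulo $M$.

It is easier to work with $\mathrm U(N)$. Define $|h|\in\mathbb Z_r$ by $\det h=\mathbf e(|h|/r)$, and for $\zeta^r=1$ put
$$
Z_N^{(r)}(\zeta)=\sum_{[h]:\ h^r=1}\zeta^{|h|}\int_{gh=hg}\mathcal I(g,h)\,dg,\qquad g,h\in \mathrm U(N). \tag{2.3}
$$

We rewrite (2.3) on the group $G=\mathbb C^*\times\mathbb Z_r$, whose elements are $x=(z,m)$. Write $s_1=t=\tau^r$, $s_2=s$, $\delta=(q,1)\in G$, and
$$
\theta(z)=\prod_{n\ge0}(1-zp^{rn})(1-p^{r(n+1)}/z).
$$
The lens elliptic gamma function and the ratio we need are
$$
\gamma(z,m)=\frac{\prod_{a-b\equiv -m}(1-p^{a+1}q^{b+1}/z)}{\prod_{a-b\equiv m}(1-zp^aq^b)},\qquad
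R(z,m)=\tau^{m(r-m)/2}\frac{\gamma(z,m)}{\gamma(tz,m)},
$$
where $a,b\ge0$ and $0\le m\le r$. For $0\le m<r$ one has $\gamma(qz,m+1)=\theta(zp^m)\gamma(z,m)$. Hence
$$
R(\delta x)=\frac{R(x)}{A(x)},\qquad A(z,m)=\tau^{m-(r-1)/2}\,\frac{\theta(tzp^m)}{\theta(zp^m)} . \tag{2.4}
$$
The expression for $A$ is $r$-periodic in $m$.

For $x,y\in G^N$ put
$$
K(x,y)=\prod_{i,j}R(x_i/y_j),\qquad \mu(y)=\prod_{i\ne j}R(y_i/y_j)^{-1},
$$
and let $|x|\in\mathbb Z_r$ be the sum of the discrete components of $x$. Let $C^{-1}=\lim_{z\to1}(1-z)R(z,0)$. The symbol $\int dy$ means $C^N/N!$ times the sum over $\mathbb Z_r^N$ and the average over the unit torus. Weyl's integration formula and the reflection relation $\gamma(z,m)\gamma(pq/z,-m)=1$ turn (2.3) into
$$
Z_N^{(r)}(\zeta)=\int dy\ \zeta^{|y|}\,\mu(y)\,K(sy,y), \tag{2.5}
$$
where $s$ multiplies the continuous components.

Until the end of Section 3.1 we take $q$ and $\tau^{1/2}$ to be algebraically independent complex numbers, and we expand everything in powers of $p$. Two properties of $R(z,m)$ will be used. It is a power series in $z$ and $p/z$. Each coefficient of its expansion in $p$ is a Laurent polynomial times its value at $p=0$, and the same is true of $1/R$.

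### 2.2 The intertwining operators

Let $\mathcal P$ be the space of symmetric functions on $G^N$ that are Laurent polynomials in the continuous variables. Let $\mathcal P_\ell$ be its part of total degree $\ell$. A basis consists of the symmetrized products $\phi_S$, where $S$ is a multiset of $N$ characters $z^k\xi^m$ of $G$.

The exponents $k$ of $S$ form a decreasing integer vector $\lambda$. The number of multisets with a given $\lambda$ is
$$
B(\lambda)=\prod_{k}\binom{n_k+r-1}{n_k},\qquad n_k=\#\{i:\lambda_i=-k\}. \tag{2.6}
$$
Let $\mathcal P_{\le\lambda}$ be the finite-dimensional span of the $\phi_S$ whose exponent vector is at most $\lambda$ in the dominance order.

For $I\subset\{1,\dots,N\}$, let $\delta_I$ multiply the variables $x_i$, $i\in I$, by $\delta$. Define
$$
(D_j\psi)(x)=\sum_{|I|=j}\ \prod_{i\in I,\ l\notin I}A(x_i/x_l)\ \psi(\delta_Ix),\qquad 0\le j\le N. \tag{2.7}
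$$
In the expansion in $p$, the coefficients have only simple poles, at $z_i=z_l$ when $m_i=m_l$. These cancel by symmetry, so $D_j$ acts on each $\mathcal P_\ell[[p]]$.

Lift the $m_i$ to integers and conjugate by $\tau^{\sum_{i<l}(m_i-m_l)^2/2}$. Up to constant factors, the $D_j$ become the elliptic Ruijsenaars operators in the variables $z_ip^{m_i}$, with nome $p^r$ and step $pq$. Those operators commute [10], and therefore so do the $D_j$.

Let $U$ be multiplication by $\zeta^{|x|}$. Then
$$
D_jU=\zeta^jUD_j , \tag{2.8}
$$
so $D_j$ intertwines sectors whose total fluxes differ by $j$.

At $p=0$ the coefficients in (2.7) stay bounded when the $z_i$ go to infinity in any generic direction of the torus. They cannot enlarge a Newton polytope, so $D_j|_{p=0}$ preserves $\mathcal P_{\le\lambda}$. Its matrix entries lie in
$$
q^{\lambda_N+\dots+\lambda_{N-j+1}}\,\overline{\mathbb Q}[\tau^{\pm1/2},q], \tag{2.9}
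$$
because $\delta_I$ multiplies a monomial by $q$ to the sum of $j$ of its exponents.

At $\tau^{1/2}=1$ we have $A=1$. Then $\phi_S$ is a joint eigenvector, and its eigenvalues are the elementary symmetric functions of the numbers $q^k\xi$ for the characters in $S$. These eigenvalues determine $S$. The joint spectrum on $\mathcal P_{\le\lambda}$ is therefore simple for our generic $\tau$ as well.

Choose a linear combination of the $D_j$ whose eigenvalues on $\mathcal P$ at $p=0$ are all distinct. Nondegenerate perturbation theory lifts each of its eigenlines uniquely to $\mathcal P[[p]]$. Any operator commuting with the $D_j$ acts on such a line by a scalar.

We call these lines *eigenlines* and write $E_j\in\mathbb C[[p]]$ for the eigenvalues of $D_j$. The reductions of the eigenlines modulo $p$ give a basis of $\mathcal P$. In degree $\ell$, the eigenvalue $E_N$ is $q^\ell$ times a root of unity.

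### 2.3 The general Q-operator and the Baxter equation

Put $w=\prod_i z(x_i)/z(y_i)$. For $k\in\mathbb Z$ and $m\in\mathbb Z_r$ define
$$
(\mathsf Q_k(m)\psi)(x)=\int dy\ w^{-k}\,\mathbf 1_{|x|-|y|=m}\ K(x,y)\mu(y)\psi(y),\qquad |z(x_i)|<1 . \tag{2.10}
$$
If $\psi$ has degree $\ell$, only the part of $K$ of degree $Nk+\ell$ in $x$ contributes. Modulo any power of $p$ this part is a Laurent polynomial. It is divisible by $p^{-Nk-\ell}$ when $Nk+\ell<0$.

Thus $\mathsf Q_k(m)$ acts on $\mathcal P_\ell[[p]]$, has finite rank modulo each power of $p$, and is divisible by $p^{\max(0,-Nk-\ell)}$. Taking the diagonal of the kernel in (2.5) gives
$$
Z_N^{(r)}(\zeta)=\sum_\ell s^\ell\operatorname{Tr}_{\mathcal P_\ell}\big(U\,\mathsf Q_0(0)\big). \tag{2.11}
$$

The relations between $\mathsf Q$ and $D_j$ come from the Frobenius determinant [19]. For $x_i,y_j\in\mathbb C^*$ and $W=\prod_i x_i/y_i$, it reads
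$$
\det\big[\varphi(x_i/y_j)\big]=\frac{\theta(\omega W)}{\theta(\omega)}\,
\frac{\prod_{i<j}(x_j/y_j)\,\theta(x_i/x_j)\,\theta(y_j/y_i)}{\prod_{i,j}\theta(x_i/y_j)},\qquad
\varphi(z)=\frac{\theta(\omega z)}{\theta(\omega)\theta(z)} .
$$
Let $\alpha(z)=\theta(tz)/\theta(z)$. Expansion by rows gives
$$
\frac{\det[\varphi(x_i/y_j)-\xi\varphi(tx_i/y_j)]}{\det[\varphi(x_i/y_j)]}
=\sum_{j=0}^N(-\xi)^jt^{\binom j2}\frac{\theta(\omega t^jW)}{\theta(\omega W)}\,c_j ,
$$
$$
c_j=\sum_{|I|=j}\ \prod_{i\in I,\,l\notin I}\alpha(x_i/x_l)\prod_{i\in I,\,l}\alpha(x_i/y_l)^{-1}.
$$
Expansion by columns gives a second expression for the same coefficient:
$$
c_j=\sum_{|I|=j}\ \prod_{i\in I,\,l\notin I}\alpha(y_l/y_i)\prod_{i\in I,\,l}\alpha(x_l/y_i)^{-1}.
$$
At $\xi=1$ the entries of the upper determinant are regular at $\omega=1$, while the lower determinant has a pole there. Hence $\sum_j(-1)^jt^{\binom j2}\theta(t^jW)c_j=0$.

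Now substitute $zp^m$ for each variable and use (2.4). With $m=|x|-|y|$ lifted to an integer, each term of $D_jK/K$ differs from the corresponding term of $c_j$ by the same factor $\tau^{(r-1)j^2/2-jm}$. The same holds for the second expression. We obtain
$$
D_jK=\sum_{|I|=j}\ \prod_{i\in I,\,l\notin I}A(y_l/y_i)\ K(x,\delta_I^{-1}y), \tag{2.12}
$$
$$
\sum_{j=0}^N(-1)^j\tau^{j(j-r)/2+jm}\,\theta(t^jwp^m)\,D_jK=0, \tag{2.13}
$$
where $D_j$ acts on $x$.

*The operators $\mathsf Q_k(m)$ commute with all $D_j$.* Both sides of (2.12) shift $(w,m)$ by $\delta^j$, so (2.12) remains true with $K$ multiplied by any function of $(w,m)$. Put $\mu_I=\mu\prod_{i\in I,l\notin I}A(y_i/y_l)$. By (2.4), $\mu_I(y)=\mu_{I^c}(\delta_Iy)$.

The factors of $\mu_I$ that couple $I$ to its complement are $R(\delta y_i/y_l)^{-1}R(y_l/y_i)^{-1}$. Order by order in $p$, they are holomorphic for $1\le|z(y_i/y_l)|\le|q|^{-1}$. Taking $|z(x_i)|<|q|$, we may therefore change variables by $\delta_I$ in each term and move the contour back. This transfers the operator on the right of (2.12) to $D_j$ acting on $\psi$, and proves the assertion.

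Let $Q_k(m)$ be the eigenvalue of $\mathsf Q_k(m)$ on an eigenline, regarded as an $r$-periodic function of $m\in\mathbb Z$. Put
$$
T(x)=\sum_jT_jx^j,\qquad T_j=(-1)^j\tau^{j(j-r)/2}E_j,
$$
$$
Y_k(m)=\sum_{j=0}^NT_j\,\tau^{jm}q^{jk}\,Q_k(m+j). \tag{2.14}
$$
Insert into (2.13) the series for $\theta(z)$, which is proportional to $\sum_n(-1)^np^{rn(n-1)/2}z^n$. Multiply by $w^{-k}\mathbf 1_{|x|-|y|=m}$, move the functions of $(w,m)$ to the right of $D_j$, and integrate against the eigenvector. The result is the Baxter equation
$$
\sum_{n\in\mathbb Z}(-1)^n\,p^{\rho(m+rn)-\rho(m)}\,Y_{k-n}(m+rn)=0,\qquad \rho(m)=\frac{m(m-r)}{2r}, \tag{2.15}
$$
for all $k,m\in\mathbb Z$.

The normalization of the eigenvalues is fixed by the limit in which the integral operator reduces to the identity:
$$
Q_k(0)\to1\quad\text{as }k\to+\infty,\ \text{coefficientwise in }p. \tag{2.16}
$$
To see this, take distinct $z(x_i)$ of a common modulus slightly below one, and shrink the contours in (2.10) just past them. Only the poles $y_j=x_i$ are crossed. The zeros of $\mu$ prevent two variables from occupying the same pole. A term in which some variable remains on the smaller circle decays exponentially, because of the factor $w^{-k}$. Each of the $N!$ remaining terms equals $\psi(x)/N!$, by the choice of $C$. This proves (2.16), and in particular $Q\neq0$.

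### 2.4 Solutions of the Baxter equation

We now study (2.15) without reference to operators. Let $\pi$ be $p$ or a root of $p$, and let $\operatorname{val}$ be the valuation on $\mathbb C((\pi))$ with $\operatorname{val}p=1$.

A *solution* is a pair $(T,Q)$ satisfying (2.15), where

- $T\in\mathbb C[[\pi]][x]$ has degree at most $N$, and $T_0=1$;
- $Q_k(m)\in\mathbb C((\pi))$ is $r$-periodic in $m$ and not identically zero;
- $\operatorname{val}Q_k\ge\max(0,-Nk)-\text{const}$, where $\operatorname{val}Q_k=\min_m\operatorname{val}Q_k(m)$.

Every eigenline gives a solution. We write $\bar T$ for $T$ modulo $\pi$.

Fix also a real-valued valuation $\nu$ on $\mathbb C$ that is trivial on $\mathbb Q(\tau^{1/2})$ and has $\nu(q)=1$. The analysis rests on the following property.

**(G)** *Let $T\in\mathbb C[x]$ and the $r$-periodic function $F:\mathbb Z\to\mathbb C$ be nonzero. Suppose that $\sum_jT_j\tau^{jm}q^{jk}F(m+j)=0$ for $r+n-1$ consecutive integers $m$, where $n\ge1$. Then $T$ has at least $n$ roots $x$ with $\nu(x)=k$, counted with multiplicity.*

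To prove it, rescale $T(q^kx)$ and $F$ so that each has minimal valuation zero, and pass to the residue field of $\nu$. We get a nonzero periodic function $F^\circ$ and a nonzero polynomial $T^\circ$. The number $n^\circ$ of nonzero roots of $T^\circ$ is the number of roots of $T$ of valuation $k$.

The element $\tau$ remains transcendental in the residue field. So this field has a real valuation $\nu'$ with $\nu'(\tau)=1$. Consider the product of
$$
\sum_jT_j^\circ\,\tau^{-j^2/2}x^{-j}\qquad\text{and}\qquad \Theta(x)=\sum_{m\in\mathbb Z}\tau^{m^2/2}F^\circ(m)\,x^m .
$$
Its coefficient of $x^m$ is $\tau^{m^2/2}\sum_jT^\circ_j\tau^{jm}F^\circ(m+j)$. Thus $r+n-1$ consecutive coefficients vanish. The Newton polygon of the product has vertices arbitrarily far out in both directions, so it has an edge of width at least $r+n$.

On the other hand, the edges for $\Theta$ have width at most $r$. Indeed, if $m_2-m_1>r$, replacing the indices $m_1,m_2$ by $m_1+r,m_2-r$ lowers the sum of the two valuations by $r(m_2-m_1-r)$. Hence $m_1$ and $m_2$ cannot be the ends of an edge.

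Widths of edges with a given slope add under multiplication. Therefore $r+n\le r+n^\circ$, which proves (G).

Let $(T,Q)$ be a solution. Let $v(k)$ be the lower convex hull of the points $(k,\operatorname{val}Q_k)$, with slopes $\sigma_k=v(k+1)-v(k)$. By the growth condition, the slopes run from at most $-N$ to at least $0$.

The $n$-th term of (2.15) has valuation at least
$$
\Phi(n)=\rho(m+rn)-\rho(m)+v(k-n).
$$
This function of $n$ is strictly convex, and
$$
\Phi(1)-\Phi(0)=m-\sigma_{k-1},\qquad \Phi(-1)-\Phi(0)=r+\sigma_k-m .
$$
Let $\bar Q_k$ be the reduction of $p^{-v(k)}Q_k$, and let $\bar Y_k$ be (2.14) formed from $\bar T$ and $\bar Q_k$. When the term $n=0$ dominates we obtain
$$
\bar Y_k(m)=0\qquad\text{for}\quad \sigma_{k-1}<m<r+\sigma_k . \tag{2.17}
$$

At a vertex $k$ of the hull, $\bar Q_k\ne0$. By (G), $\bar T$ then has at least $\lceil\sigma_k\rceil-\lfloor\sigma_{k-1}\rfloor$ roots of $\nu$-valuation $k$. These numbers add up to at least $N$, while $\deg\bar T\le N$.

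It follows that all slopes are integers and that they run from exactly $-N$ to exactly $0$. Moreover, $\bar T$ has degree $N$ and has exactly
$$
n_k=\sigma_k-\sigma_{k-1}
$$
roots of valuation $k$. Let $\lambda$ be the decreasing vector with $n_k$ entries equal to $-k$. We call it the *type* of the solution. The type determines the slopes and is determined by $\bar T$.

Equations (2.17) now hold for every $k$. For $m=\sigma_{k-1}$ the terms $n=0$ and $n=1$ dominate together, which gives
$$
\bar Y_k(\sigma_{k-1})=\bar Y_{k-1}(r+\sigma_{k-1}). \tag{2.18}
$$

*For this $\bar T$, the linear system (2.17), (2.18) has a one-dimensional space of solutions.* Indeed, (2.17) consists of $r+n_k-1$ consecutive equations. If $\bar Y_k$ also vanishes at either endpoint, $\sigma_{k-1}$ or $r+\sigma_k$, then (G) forces $\bar Q_k=0$. Consequently (2.18) propagates the vanishing of any one $\bar Q_k$ to all $k$. The single linear form $\bar Y_0(\sigma_{-1})$ is thus injective on solutions.

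### 2.5 Completeness

Fix a type $\lambda$. Impose (2.17) at the vertices only, that is, for $n_k>0$, and regard $\bar T$ and these $\bar Q_k$ as unknowns. This defines a subscheme
$$
X_\lambda\subset\mathbb P^N\times\prod_{k:\ n_k>0}\mathbb P^{r-1}.
$$

*The scheme $X_\lambda$ is finite.* By (G), every $\bar T$ occurring in it has $N$ nonzero roots. Its projection to $\mathbb P^N$ is therefore closed and misses the hyperplane $T_0=0$, so the projection is finite.

For given $\bar T$, each $\bar Q_k$ is unique up to a factor. Otherwise one further consecutive equation could be imposed, and (G) would produce more than $N$ roots.

There are $\sum_{n_k>0}(r+n_k-1)$ equations, which is the dimension of the ambient space. Each equation is linear in $\bar T$ and linear in one $\bar Q_k$. By Bézout's theorem for products of projective spaces [20], the length of $X_\lambda$ is the coefficient of $H^N\prod H_k^{r-1}$ in $\prod(H+H_k)^{r+n_k-1}$. This coefficient is the number $B(\lambda)$ of (2.6).

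Distinct eigenlines have distinct $\bar T$. Hence at most $B(\lambda)$ eigenlines have type $\lambda$.

Consider an eigenline whose reduction lies in $\mathcal P_{\le\lambda}$. By (2.9),
$$
\nu(\bar T_j)\ge\lambda_N+\dots+\lambda_{N-j+1},
$$
with equality for $j=N$. By the Newton polygon of $\bar T$, its type is at most $\lambda$ in the dominance order.

The number of such eigenlines is $\dim\mathcal P_{\le\lambda}=\sum_{\lambda'\le\lambda}B(\lambda')$, so all the upper bounds are attained. We conclude that exactly $B(\lambda)$ eigenlines have type $\lambda$, that they account for all points of $X_\lambda$, and that $X_\lambda$ is reduced. We also see that $\mathcal P_{\le\lambda}$ is spanned by the reductions of the eigenlines of type at most $\lambda$.

It remains to show that a solution is determined by $\bar T$, up to the scale of $Q$. Let $(T,Q)$ and $(T',Q')$ be solutions with $\bar T=\bar T'$. They have the same slopes, so after rescaling $Q'$ they have the same hull $v$. Put
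$$
a=\operatorname{val}(T-T'),\qquad b=\min_k\big(\operatorname{val}(Q_k-Q'_k)-v(k)\big),
$$
and subtract the two Baxter equations.

If $b<a$, the reductions of $p^{-b-v(k)}(Q_k-Q'_k)$ solve (2.17) and (2.18). They are then proportional to $\bar Q$, and a further rescaling of $Q'$ increases $b$.

If $a$ is finite, we reach $b\ge a$ after finitely many steps. The reductions of $p^{-a}(T-T')$ and $p^{-a-v(k)}(Q_k-Q'_k)$ then satisfy the linearization of (2.17). They define a tangent vector to $X_\lambda$, which is nonzero because $T_0=T_0'$. This is impossible on a reduced finite scheme.

Hence $T=T'$. The successive rescalings now converge $\pi$-adically and show that $Q$ and $Q'$ are proportional. We have proved the following.

**Completeness.** *Every solution of (2.15) comes from exactly one eigenline, up to multiplication of $Q$ by a scalar. There are $B(\lambda)$ eigenlines of type $\lambda$.*

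## 3 Reduction and S-duality

### 3.1 Reduction of the Q-operator to the null-space

Let $\zeta$ have order $d$, where $d$ divides $r$. By (2.8), $U$ permutes the eigenlines and multiplies $E_j$ by $\zeta^j$. Since the spectrum is simple, an eigenline is fixed by $U$ exactly when it lies in the null-space
$$
\mathcal K=\bigcap_{d\,\nmid\, j}\ker D_j .
$$
This space is invariant under all $\mathsf Q_k(m)$, and only its eigenlines contribute to the trace (2.11). If $d\nmid N$, it is zero because $E_N\ne0$, and the trace vanishes.

Assume from now on that $d\mid N$. We compare the theory with a smaller one, whose data are
$$
\tilde N=N/d,\quad \tilde r=r/d,\quad \tilde p=p^d,\quad \tilde q=q^d,\quad \tilde s=s^d,\quad \tilde\tau=\tau^{d^2}.
$$
Then $\tilde t=\tilde\tau^{\tilde r}=t^d$, and $\tilde q,\tilde\tau^{1/2}$ are again algebraically independent.

We have $U\mathsf Q_k(m)U^{-1}=\zeta^m\mathsf Q_k(m)$. On an eigenline in $\mathcal K$, therefore, $Q_k(m)=0$ unless $d\mid m$. So we may write
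$$
T(x)=\tilde T(x^d),\qquad Q_k(d\tilde m)=\tilde Q_k(\tilde m). \tag{3.1}
$$

For pairs of this form, equation (2.15) is empty when $d\nmid m$. For $m=d\tilde m$ and $j=d\tilde\jmath$ one has
$$
\tau^{jm}=\tilde\tau^{\tilde\jmath\tilde m},\qquad q^{jk}=\tilde q^{\,\tilde\jmath k},\qquad p^{\rho(m)}=\tilde p^{\,\tilde\rho(\tilde m)} .
$$
Thus $(T,Q)$ solves the Baxter equation of the large theory if and only if $(\tilde T,\tilde Q)$ solves that of the small one. The growth conditions also coincide.

Apply the completeness statement to both theories, taking $\pi=p$ in each. Formula (3.1) then gives a bijection between the eigenlines in $\mathcal K$ and all eigenlines of the small theory. The scalar left undetermined in $Q$ equals one, because (2.16) holds on both sides. The equality $T_N=\tilde T_{\tilde N}$ gives $\ell=d\tilde\ell$ for the degrees. The type $\lambda$ is obtained from $\tilde\lambda$ by repeating each entry $d$ times.

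We still need the eigenvalue of $U$ on these lines, which is a $d$-th root of unity. The operator $U$ permutes the basis $\phi_S$, by multiplying every character in $S$ by $\zeta^m$. The invariant multisets are unions of orbits of size $d$. The number of them with exponent vector $\lambda$ is
$$
\prod_k\binom{n_k/d+r/d-1}{n_k/d}
$$
if $d$ divides every $n_k$, and is zero otherwise.

By the bijection, this is also the number of fixed eigenlines of type $\lambda$. The trace of $U$ on $\mathcal P_{\le\lambda}$ thus equals the number of fixed eigenlines in that space. A sum of roots of unity equals the number of its terms only if every term is $1$. Hence $U$ acts as the identity on each of these lines.

Substitution in (2.11) now gives
$$
Z_N^{(r)}(\zeta)=\sum\tilde s^{\,\tilde\ell}\,\tilde Q_0(0),
$$
where the sum runs over the eigenlines of the small theory. This is the untwisted index of that theory.

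We have proved the equality for the expansions in $p$ and $s$ at a dense set of values of $(q,t)$. Both sides are holomorphic on the connected domain
$$
0<|q|,|t|,|s|<1,\qquad |p|<1,\qquad |pq|<|ts|,
$$
so the equality holds throughout that domain.

**Reduction formula.** *Let $\zeta$ be a root of unity of order $d$, with $d\mid r$. If $d\nmid N$, then $Z_N^{(r)}(\zeta)=0$. If $d\mid N$, then*
$$
Z_N^{(r)}(\zeta;\,s_1,s_2,s_3,p,q)=Z_{N/d}^{(r/d)}(1;\,s_1^d,s_2^d,s_3^d,p^d,q^d). \tag{3.2}
$$

For $d=N$ the right-hand side is a $\mathrm U(1)$ index, so (3.2) evaluates the integral as a product of lens elliptic gamma functions. For $d=r$ it expresses the twisted lens space index through the ordinary superconformal index of $\mathrm U(N/r)$.

As a simple illustration take $N=r=d=2$ and $p=0$. The two sides can be expanded in $q$ directly from (2.3), and both begin with
$$
\frac{1-s_1^2s_2^2}{(1-s_1^2)(1-s_2^2)}-(1-s_1^2s_2^2)\,q^2+\cdots .
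$$

### 3.2 Twisted holonomies

Let $\zeta$ and $\beta$ be $M$-th roots of unity, of orders $d$ and $d'$. Define $\mathcal Z(\zeta,\beta)$ by (2.3), with the condition $gh=hg$ replaced by $ghg^{-1}=\beta h$.

Let $V_m$ be the eigenspace of $h$ with eigenvalue $\mathbf e(m/r)$. Such a $g$ exists exactly when $\dim V_m$ is periodic with period $r/d'$. These dimensions then define a class $h'\in\mathrm U(N/d')$ with $h'^{\,r/d'}=1$, and
$$
|h|\equiv d'|h'|+\frac{N}{d'}\cdot\frac{r(d'-1)}2 \pmod r .
$$

The element $g$ permutes the spaces $V_m$ in cycles of length $d'$. The restriction of $g^{d'}$ to one space from each cycle is a Haar distributed element $g'$ of the centralizer of $h'$.

In (2.1) the traces vanish unless $n=d'l$ for some $l$. In that case the trace on $\mathfrak g_j$ is $d'$ times the trace of $\operatorname{Ad}g'^{\,l}$ on the eigenspace of $\operatorname{Ad}h'$ labelled by $j$ modulo $r/d'$. Summing $f_j$ over a residue class modulo $r/d'$ gives the corresponding function for the smaller lens space. Therefore
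$$
\mathcal Z(\zeta,\beta)=\varepsilon\ Z^{(r/d')}_{N/d'}\big(\zeta^{d'};\,s^{d'},p^{d'},q^{d'}\big),\qquad \varepsilon=\zeta^{(N/d')\,r(d'-1)/2}. \tag{3.3}
$$

Put $L=\operatorname{lcm}(d,d')$, which divides $M$. The order of $\zeta^{d'}$ is $L/d'$. Applying (3.2) to (3.3), we find
$$
\mathcal Z(\zeta,\beta)=\varepsilon\ Z^{(r/L)}_{N/L}\big(1;\,s^L,p^L,q^L\big). \tag{3.4}
$$

The factor $\varepsilon$ is a sign. It equals $-1$ exactly when $d'$ is even, $N/d'$ is odd and $r/d$ is odd. Since $d$ and $d'$ divide both $N$ and $r$, this says that $d,d',N,r$ all have the same positive $2$-adic valuation.

Hence *$\mathcal Z(\zeta,\beta)$ depends only on the orders of $\zeta$ and $\beta$, and is symmetric in them.*

### 3.3 S-duality

We return to $\mathrm{SU}(N)$. The $\mathrm U(N)$ integrand is the $\mathrm{SU}(N)$ integrand times the constant $\mathcal I_1$ contributed by the center of the Lie algebra.

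Every class $h\in\mathrm U(N)$ with $h^r=1$ can be written in exactly $N$ ways as
$$
h=\mathbf e\big(j/(Nr)\big)\,h_0,\qquad j\in\mathbb Z_{Nr},\quad h_0\in\mathrm{SU}(N).
$$
Here $|h|\equiv j \pmod r$ and $h_0^r=\mathbf e(-j/N)$. Consequently
$$
\mathcal Z\big(\mathbf e(c/M),\mathbf e(b/M)\big)=\frac rM\,\mathcal I_1\sum_{a\in\mathbb Z_M}\mathbf e(-ac/M)\,Z[a,b]. \tag{3.5}
$$

By Section 3.2 the left-hand side is unchanged under $(c,b)\mapsto(-b,c)$. Fourier inversion in $c$ gives the required law.

**S-duality.** *For all $N$ and $r$, and all fugacities as in Section 2.1, the indices (2.2) satisfy*
$$
Z[a,b]=\frac1M\sum_{a',b'\in\mathbb Z_M}\mathbf e\Big(\frac{ab'+a'b}{M}\Big)\,Z[a',b'] . \tag{3.6}
$$

Finally, let $N=kk'$ and put $M_k=\gcd(k,r)$. The index of $\mathrm{SU}(N)/\mathbb Z_k$ with zero discrete theta angle is $M_k^{-1}$ times the sum of $Z[B]$ over the $M_k^2$ elements of $H^2(X,\mathbb Z_k)$. The image of this group in $\mathbb Z_M^2$ is
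$$
\Lambda_k=M_{k'}\mathbb Z_M\times(M/M_k)\mathbb Z_M,\qquad |\Lambda_k|=MM_k/M_{k'} .
$$
The index therefore equals $(M_{k'}/M)\sum_{B\in\Lambda_k}Z[B]$.

The subgroups $\Lambda_k$ and $\Lambda_{k'}$ are each other's annihilators for the pairing in (3.6). Summing (3.6) over $\Lambda_k$ gives
$$
\sum_{\Lambda_k}Z=\frac{M_k}{M_{k'}}\sum_{\Lambda_{k'}}Z,
$$
that is,
$$
Z_{\mathrm{SU}(N)/\mathbb Z_k}=Z_{\mathrm{SU}(N)/\mathbb Z_{N/k}} . \tag{3.7}
$$
The case $k=1$ is the equality of the lens space indices of $\mathrm{SU}(N)$ and its Langlands dual group.

## References

1. C. Montonen, D. Olive, Magnetic monopoles as gauge particles?, *Phys. Lett. B* **72** (1977), 117–120.
2. C. Vafa, E. Witten, A strong coupling test of S-duality, *Nuclear Phys. B* **431** (1994), 3–77.
3. O. Aharony, N. Seiberg, Y. Tachikawa, Reading between the lines of four-dimensional gauge theories, *JHEP* **08** (2013), 115.
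4. F. Benini, T. Nishioka, M. Yamazaki, 4d index to 3d index and 2d topological quantum field theory, *Phys. Rev. D* **86** (2012), 065015.
5. S.S. Razamat, B. Willett, Global properties of supersymmetric theories and the lens space, *Comm. Math. Phys.* **334** (2015), 661–696.
6. Y. Kojima, Y. Tachikawa, On homomorphisms from finite subgroups of SU(2) to Langlands dual pairs of groups, preprint, 2025.
7. A.P. Kels, M. Yamazaki, Elliptic hypergeometric sum/integral transformations and supersymmetric lens index, *SIGMA* **14** (2018), 013.
8. A.P. Kels, M. Yamazaki, Elliptic hypergeometric sum/integrals for orthogonal groups and Seiberg duality on the lens space, arXiv:2611.13803.
9. D. Chicherin, S.E. Derkachov, V.P. Spiridonov, From principal series to finite-dimensional solutions of the Yang–Baxter equation, *SIGMA* **12** (2016), 028, arXiv:1411.7595.
10. S.N.M. Ruijsenaars, Complete integrability of relativistic Calogero–Moser systems and elliptic function identities, *Comm. Math. Phys.* **110** (1987), 191–213.
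11. S.S. Razamat, M. Yamazaki, S-duality and the $\mathcal N=2$ lens space index, *JHEP* **10** (2013), 048.
12. Y. Kajihara, M. Noumi, Multiple elliptic hypergeometric series. An approach from the Cauchy determinant, *Indag. Math.* **14** (2003), 395–421.
13. S.N.M. Ruijsenaars, Zero-eigenvalue eigenfunctions for differences of elliptic relativistic Calogero–Moser Hamiltonians, *Theoret. and Math. Phys.* **146** (2006), 25–33.
14. E.M. Rains, H. Rosengren, Q-operators for the Ruijsenaars model, preprint, 2025.
15. E. Langmann, M. Noumi, J. Shiraishi, Construction of eigenfunctions for the elliptic Ruijsenaars difference operator, *Comm. Math. Phys.* **391** (2022), 901–950.
16. M. Noumi, A. Sano, An infinite family of higher-order difference operators that commute with Ruijsenaars operators of type A, *Lett. Math. Phys.* **111** (2021), 91.
17. E. Mukhin, V. Tarasov, A. Varchenko, Bethe algebra of homogeneous XXX Heisenberg model has simple spectrum, *Comm. Math. Phys.* **288** (2009), 1–42.
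18. T. Hausel, M. Thaddeus, Mirror symmetry, Langlands duality, and the Hitchin system, *Invent. Math.* **153** (2003), 197–229.
19. G. Frobenius, Über die elliptischen Functionen zweiter Art, *J. Reine Angew. Math.* **93** (1882), 53–68.
20. W. Fulton, *Intersection theory*, 2nd ed., Springer, Berlin, 1998, Section 8.4.
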